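\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\cal X}}
\newcommand{\G}{{\cal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\pth}{\operatorname{path}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{\bf Growth constants for crossing-free graphs\\ on random points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $n$ independent uniform points in a planar convex body have
$(\tau+o(1))^n$ triangulations with high probability, where $\tau$ does not
depend on the body. The same holds for simple polygons, crossing-free spanning
trees, crossing-free matchings, and all plane graphs. For all of these except
polygons, we obtain the growth constant for non-uniform densities too, by
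decomposing plane graphs along thin trapezoids. This covers every continuous
positive density on a convex body and, for matchings, every density. The
uniform distribution gives the smallest constant. An example shows that
constants of this kind can depend on the density, although the counts are
affine invariant.
\end{abstract}

\section{Introduction}

Counting the crossing-free straight-line graphs on a planar point set is a
classical problem of combinatorial geometry. The graphs most often studied are
triangulations, simple polygons, spanning trees and matchings. Newborn and
Moser \cite{NM} raised the question for polygons, and the basic result is due
to Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{ACNS}.

\begin{theo}\label{acns}
With $B:=10^{13}$, every set of $n$ points in general position in the plane
carries at most $B^n$ crossing-free straight-line graphs.
\end{theo}

Later work has concentrated on extremal point sets. The number of
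triangulations is always between $\Omega(2.631^n)$ \cite{AAH} and $30^n$
\cite{SS}; see \cite{CD} for a recent improvement of the upper bound. The
number of simple polygons is between $1$ and $O(54.55^n)$ \cite{SSW}. These
bounds leave open the corresponding question for typical point sets: for $n$
i.i.d.\ points, does the $n$th root of the count converge, and how does the
limit depend on the distribution? We know of no earlier limit theorem for
these counts.

One standard tool is subadditivity \cite{St}. Kaibel and Ziegler \cite{KZ} use
it to obtain the growth constant for triangulations of a rectangular grid, and
their argument adapts easily to triangulations of uniform points in a square.
For a non-uniform density, however, cutting the plane into small squares gives
only a lower bound, because a positive proportion of the edges of a plane graph
may be long. For polygons there is a further difficulty, even in the uniform
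case, since there is no evident way to splice polygons in adjacent regions.

Another standard tool is local approximation by a homogeneous Poisson process.
By this method Penrose and Yukich \cite{PY} prove a law of large numbers (LLN)
for sums of locally determined scores. When the score is scale invariant, their
limit is the same for all densities. Our counts are invariant under all affine
maps, so one might expect the same conclusion. We shall see that in general it
fails.

In this paper we establish the growth constants. The main geometric step
(Proposition \ref{needle}) shows that almost all edges of any plane graph lie in
boundedly many thin, almost disjoint trapezoids. A continuous density is nearly
constant across such a trapezoid, though not along it, and homogeneity in one
direction is enough for superadditivity. This leads to a variational formula
for the limit. Polygons are treated separately, for uniform points in a convex
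body, by splicing at a pair of sample points at distance of order $1/n$.

\section{Main Results}

\subsection{Terminology}

Point sets $S\subset\R^2$ are finite, with no three points collinear. We write
$\#S$ for cardinality, $h(S)$ for the number of extreme points of $S$, and
$|D|$ for the area of a region $D$. A {\em convex body} is a compact convex set
with non-empty interior. Two non-degenerate segments {\em cross} if they are
not parallel and their relative interiors meet. A {\em plane graph} on $S$ is a
set of pairwise non-crossing segments, called edges, joining points of $S$. It
has at most $3\#S$ edges.

A {\em class} $\G$ assigns to each $S$ a non-empty family $\G(S)$ of plane
graphs on $S$. Put
$$
Z(S):=\#\G(S),\qquad H(S):=\log Z(S),
$$
so that $0\le H(S)\le \#S\log B$. We call $\G$ {\em admissible} if $Z$ is
measurable and invariant under non-singular affine maps, and the following two
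conditions hold.

\begin{itemize}
\item[(A1)] If $S_1,\ldots,S_r\subset S$ have pairwise disjoint convex hulls,
then $H(S)\ge\sum_i H(S_i)$. In particular, $H$ is increasing in $S$.
\item[(A2)] There is a constant $b$ such that, for all $G\in\G(S)$ and all
$S_1,\ldots,S_r\subset S$, there exist $G_i\in\G(S_i)$ with
$$
\#\Big(G\,\triangle\,\bigcup_i G_i\Big)\le b\,(u+w+h(S)).
$$
Here $u$ is the number of edges of $G$ whose endpoints do not lie in a common
$S_i$, and $w:=\sum_i\#S_i-\#\bigcup_iS_i$.
\end{itemize}

Let $\X_n$ consist of $n$ i.i.d.\ points with density $f$ on $\R^2$. Let
$\Pi(g)$ be a Poisson process with intensity function $g$. The abbreviation
w.h.p.\ means with probability tending to one. We call $f$ {\em regular} if it
is bounded, has bounded support, and for each $\eps\in(0,1)$ there are $\eta>0$
and a homothety $\phi$ with ratio in $(1-\eps,1)$ such that
\begin{equation}\label{reg}
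f(x)\le(1+\eps)f(\phi(y))\quad\mbox{whenever }\|x-y\|\le\eta .
\end{equation}
Densities that are continuous and positive on a convex body and vanish outside
it are regular. So are log-concave densities with bounded support; see Remark
(a) below.

A {\em needle} is a closed trapezoid with a specified pair of parallel sides,
its bases. Its {\em width} is the length of the longer base, and its {\em
cross-sections} are its chords parallel to the bases. A {\em packing} is a
finite family of needles with disjoint interiors. A {\em profile} on a needle
$T$ is a bounded measurable function $g\ge0$ that vanishes outside $T$ and is
constant on each cross-section. For an admissible class and a profile $g$, set
$$
\Gamma(g):=\sup_{t>0}t^{-1}E\,H(\Pi(tg)),\qquad
\gamma_0:=\Gamma({\bf 1}_{[0,1]^2}).
$$
Finally, define
\begin{equation}\label{var}
\gamma(f):=\sup\sum_{T}\Gamma(g_T),
\end{equation}
where the supremum is over all packings and all choices of a profile
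$g_T\le f$ on each needle $T$ of the packing.

\subsection{General LLN results}

The next two theorems are proved in Section \ref{proofs}. The random variables
in them are uniformly bounded, so convergence in probability also gives
convergence in $L^p$ for every $p<\infty$.

\begin{theo}\label{main}
Let $\G$ be an admissible class.

(i) If $f$ is regular, then $n^{-1}H(\X_n)\to\gamma(f)$ in probability.

(ii) If the graphs of $\G$ have uniformly bounded degrees, then for every
density $f$ the sequence $n^{-1}H(\X_n)$ converges in probability to a
constant. This constant is $\lim_j\gamma(f_j)$, for any regular densities $f_j$
converging to $f$ in $L^1$.

(iii) For every density $f$ and every $\delta>0$, we have
$H(\X_n)\ge(\gamma_0-\delta)n$ w.h.p. If $f$ is uniform on a convex body, then
$\gamma(f)=\gamma_0$.
\end{theo}

Let $\pol(S)$ be the number of simple polygons with vertex set $S$, with the
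convention that $\pol(S)=1$ if $\#S\le2$.

\begin{theo}\label{poly}
There is a constant $\beta\in(0,\infty)$ such that, whenever $f$ is uniform on
a convex body, $n^{-1}\log\pol(\X_n)\to\beta$ in probability.
\end{theo}

{\em Remarks.}

(a) Let $\phi$ have ratio $\lambda<1$ and centre $o$, and let $U$ be the disc
of radius $r$ about $o$. If $\|x-y\|\le(1-\lambda)r$, then
$\phi(y)\in\lambda x+(1-\lambda)U$. For $f$ continuous and positive on a convex
body $K$, take $U\subset K$ and $\lambda$ near $1$; then (\ref{reg}) follows
from uniform continuity. For log-concave $f$, take $U$ on which
$f\ge\sup f/(1+\eps)$; then (\ref{reg}) follows from convexity of the sets
$\{f\ge c\}$.

(b) For $f$ continuous on a convex body and zero elsewhere, packings by small
squares in (\ref{var}) give the value $\gamma_0$ in the limit. Theorem
\ref{kgon} below shows that long needles can give more.

(c) We do not evaluate the constants. Nor do we prove convergence for polygons
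on non-uniform samples, or for classes of unbounded degree when $f$ is not
regular.

\subsection{Applications}

(a) {\em Triangulations and spanning trees.} A triangulation of $S$ is a
maximal plane graph on $S$.

\begin{theo}\label{tri}
Triangulations form an admissible class, and so do plane spanning trees. Hence,
for either class and any regular $f$, $Z(\X_n)^{1/n}\to e^{\gamma(f)}$ in
probability. The limit is the same for the uniform distributions on all convex
bodies, and no regular density has a smaller limit.
\end{theo}

{\em Proof.} Every plane graph extends to a triangulation. As triangulations
are connected, every plane forest extends to a plane spanning tree. In (A1),
the union of graphs $G_i\in\G(S_i)$ therefore extends to some $G\in\G(S)$. The
subgraph of $G$ induced by $S_i$ is $G_i$, by maximality of $G_i$. So distinct
choices of the $G_i$ give distinct graphs $G$.

For (A2), let $G_i\in\G(S_i)$ extend the subgraph of $G$ induced by $S_i$, and
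put $F:=\bigcup_iG_i$. Then $\#(G\setminus F)\le u$, and so
$\#(F\setminus G)\le\#F-\#G+u$. For triangulations, $\#F\le3(\#S+w)$ and
$\#G\ge3\#S-3-h(S)$. For trees, $\#F\le\#S+w$ and $\#G\ge\#S-1$. Since
$h(S)\ge1$ for non-empty $S$, condition (A2) holds with $b=4$. \qed

(b) {\em Plane graphs, forests and matchings.} Each of these three classes is
closed under taking subgraphs, and under unions over sets with disjoint convex
hulls. (Matchings need not be perfect.) Thus (A1) holds, and (A2) holds with
$b=1$ on taking induced subgraphs. So Theorem \ref{main} applies. For
matchings, part (ii) gives a growth constant for every density.

\medskip

(c) {\em Disjoint convex polygons.} Fix $k\ge6$. Let $\G(S)$ consist of the
families of pairwise disjoint closed convex $k$-gons with vertices in $S$, each
family being identified with its set of sides. The empty family is allowed.

\begin{theo}\label{kgon}
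This class is admissible, and $\gamma_0\le Ck^{-2}$ for an absolute constant
$C$. On the other hand, let $f_a$ be the density on $[0,1]^2$ with $f_a(x,y)$
proportional to $(x+a)^{-1}$. If $a=a(k)>0$ is small enough, then
$\gamma(f_a)\ge(\log2)/(16k)$. For large $k$, the growth constant therefore
depends on the density.
\end{theo}

The lower bound uses a random version of the stretched point sets of Bukh,
Matou\v sek and Nivasch \cite{BMN}. We do not know whether the constant for
triangulations depends on the density.

\medskip

{\em Proof.} Condition (A1) is clear. For (A2), let $G_i$ consist of the
$k$-gons of $G$ with all vertices in $S_i$. A $k$-gon belonging to no $G_i$ has
either a side counted by $u$ or a vertex lying in two of the $S_i$. So we may
take $b=k$.

Let $f$ be uniform on $[0,1]^2$, and put $j:=k-3$. Valtr \cite{Va} proved that
$j$ independent uniform points in a triangle are in convex position with
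probability
$$
\frac{2^j(3j-3)!}{((j-1)!)^3(2j)!}.
$$
This is at most $54^j(e/2j)^{2j}\le(100/j^2)^j$. In each $k$-gon of a family,
choose three vertices spanning a triangle $\Delta$ of largest area. The other
$j$ vertices lie in the triangle of area $4|\Delta|$ whose sides have the
vertices of $\Delta$ as midpoints.

Consider families with $N\ge1$ members. There are $\binom{n}{3N}$ choices for
the indices of the vertices of the triangles. Given the positions of these
points, Theorem \ref{acns} allows at most $B^{3N}$ systems of disjoint
triangles $\Delta_1,\ldots,\Delta_N$ on them. For each system, the conditional
expected number of ways to choose the remaining vertices is at most
$$
\prod_{i=1}^N\binom nj(4|\Delta_i|)^j\Big(\frac{100}{j^2}\Big)^j
\le\Big(\frac{400en}{Nj^3}\Big)^{jN},
$$
because $\sum_i|\Delta_i|\le1$. Using $j\ge k/2$ and $k^9\le2^{9k}$, we find
that the expected number of families with $N$ members is at most
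$$
\Big(\frac{eBn}{3N}\Big)^{3N}\Big(\frac{400en}{Nj^3}\Big)^{jN}
\le\Big(\frac{Cn}{Nk^3}\Big)^{kN}\le\exp(Cn/k^2).
$$
Hence $EH(\X_n)\le\log EZ(\X_n)\le\log(n+1)+Cn/k^2$, and Theorem \ref{main}
gives $\gamma_0\le Ck^{-2}$.

Now list the points $(x_i,y_i)$ of $\Pi(8k^2f_a)$ from left to right. Under
$f_a$, the variable $\log(x+a)$ is uniform on an interval whose length tends to
infinity as $a\to0$, and $y$ is uniform on $[0,1]$. So for small $a$, with
probability at least $1/2$, there are at least $4k^2$ points and
$$
\max_i\frac{x_i+a}{x_{i+1}+a}<\min_{p\ne q}|y_p-y_q|.
$$
On this event, for $p<q<r$, the determinant
$(x_q-x_p)(y_r-y_p)-(x_r-x_p)(y_q-y_p)$ has the sign of $y_p-y_q$. Any
subsequence with monotone ordinates is therefore in convex position. By the
Erd\H os--Szekeres theorem \cite{ES} there is one of length $2k$, and so
$Z\ge\binom{2k}k\ge2^k$. Since $f_a$ is itself a profile on the unit square,
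$\gamma(f_a)\ge\Gamma(f_a)\ge(k\log2)/(16k^2)$. \qed

\section{Proofs}\label{proofs}

We work mainly with Poisson processes. Until the end of the proof of Theorem
\ref{main}, an admissible class is fixed. For $\eps\in(0,1)$ there is a
coupling with $\Pi((1-\eps)nf)\subset\X_n\subset\Pi((1+\eps)nf)$ w.h.p. Since
$H$ is increasing, asymptotic bounds in probability for $t^{-1}H(\Pi(tf))$
carry over to $n^{-1}H(\X_n)$.

We also use the fact that $h(\X_n)/n$ and $h(\Pi(tf))/t$ tend to zero in
probability. Indeed, an extreme point has an empty open quadrant, whereas all
four quadrants at a Lebesgue density point of $\{f>0\}$ have positive mass.
Dominated convergence then gives $Eh(\X_n)=o(n)$.

\begin{lemm}\label{profile}
For every profile $g$, $t^{-1}H(\Pi(tg))\to\Gamma(g)$ in $L^1$ as $t\to\infty$.
\end{lemm}

{\em Proof.} Choose coordinates in which the bases of the needle $T$ are
vertical. Then $T$ lies between the graphs of two affine functions
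$\ell_0<\ell_1$ on an interval, and $g$ depends only on $x$ there. Put
$\ell_p:=(1-p)\ell_0+p\ell_1$. For $0\le p<q\le1$, the affine map
$$
(x,y)\mapsto\big(x,\ \ell_p(x)+(q-p)(y-\ell_0(x))\big)
$$
sends $T$ onto the part of $T$ between $\ell_p$ and $\ell_q$. So the restriction
of $\Pi(tg)$ to this part is an affine image of a copy of $\Pi((q-p)tg)$.

By (A1), for each $s>0$ the variable $H(\Pi(tg))$ dominates a sum of
$\lfloor t/s\rfloor$ independent copies of $H(\Pi(sg))$. The classical LLN
gives $t^{-1}H(\Pi(tg))\ge\Gamma(g)-\delta$ w.h.p., for each $\delta>0$. The
left side is non-negative, with mean at most
$\Gamma(g)\le\log B\int g$. Convergence in $L^1$ follows. \qed

Note that $\Gamma(cg)=c\Gamma(g)$ for $c>0$, and that
$\Gamma({\bf 1}_R)=\gamma_0|R|$ for every rectangle $R$.

\begin{lemm}\label{lower}
For every density $f$ and every $\delta>0$, w.h.p.
$$
t^{-1}H(\Pi(tf))\ge\max(\gamma(f),\gamma_0)-\delta .
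$$
\end{lemm}

{\em Proof.} Take a packing and profiles $g_T\le f$. The restriction of
$\Pi(tf)$ to the interior of $T$ contains a copy of $\Pi(tg_T)$. The bound
involving $\gamma(f)$ follows from (A1) and Lemma \ref{profile}.

For the other bound, fix $s,M,\eps>0$ and put $\xi:=\min(H,M)$. Choose a density
$f'$ with $\|f-f'\|_1<\eps$ that is constant on each of finitely many
non-overlapping squares and zero elsewhere. From these squares cut
$(1+o(1))t/s$ non-overlapping rectangles $R$, each of $f'$-mass $s/t$.

As in \cite[Section 3]{PY}, take a unit rate Poisson process on
$\R^2\times[0,\infty)$, and obtain $\Pi(tf)$ and $\Pi(tf')$ by projecting the
points under the graphs of $tf$ and $tf'$. The two processes differ in at most
$\eps t$ points w.h.p. In that case (A1) gives
$$
H(\Pi(tf))\ge\sum_R\xi(\Pi(tf')\cap R)-M\eps t .
$$
The summands are independent copies of $\xi(\Pi(s{\bf 1}_{[0,1]^2}))$. Apply the
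classical LLN, let $\eps\to0$ and then $M\to\infty$, and take the supremum over
$s$. \qed

We turn to the decomposition of plane graphs. Fix a closed square $Q$, and let
$Q'$ be the set of points within distance $1$ of $Q$. Identify $Q\times Q$ with
the space of oriented, possibly degenerate, segments in $Q$. For a needle $T$
with centroid $c$, put $T^\alpha:=c+(1+\alpha)(T-c)$. A packing {\em
$\alpha$-captures} a segment if the segment lies in the interior of $T^\alpha$
for some needle $T$ of the packing.

\begin{lemm}\label{measure}
Let $\alpha,\eta\in(0,1)$. Let $\mu$ be a probability measure on $Q\times Q$
whose support contains no two crossing segments. Then there is a packing in
$Q'$, by needles of width at most $\eta$, that $\alpha$-captures a set of
segments of $\mu$-measure greater than $1-\alpha$.
\end{lemm}

{\em Proof.} The non-degenerate segments with a given direction have positive
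measure for at most countably many directions. Choose coordinates so that the
vertical is not one of these. Call the length of the projection of a segment on
the horizontal axis its span. Choose $\delta>0$ so that the non-degenerate
segments of span less than $\delta$ have measure less than $\alpha/2$. Let $F$
be the compact set of segments in the support of $\mu$ with span at least
$\delta$.

We first trim these segments and merge collinear ones. Divide the horizontal
axis into closed cells of length $d:=\alpha\delta/10$. For $s\in F$, let
$I_0(s)$ be the union of the cells contained in the interior of the projection
of $s$. This is an interval of length at least $\delta-2d$, and the projection
extends at most $d$ beyond each of its ends. We regard a non-vertical line
$\ell$ as an affine function, and let $J(\ell)$ be the union of $I_0(s)$ over
all $s\in F$ contained in $\ell$. For an interval $I$, let $L_I$ be the set of
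lines $\ell$ for which $I$ is a connected component of $J(\ell)$.

Only finitely many $L_I$ are non-empty. They are Borel sets, since the lines
for which $J(\ell)$ contains a given cell form a continuous image of a
relatively open, hence $\sigma$-compact, subset of $F$. Write $\ell|_I$ for the
closed segment of $\ell$ over $I$. As $I$ and $\ell\in L_I$ vary, the segments
$\ell|_I$ are pairwise disjoint. For two on the same line this is clear. For two
on different lines, a common point would be interior to two members of $F$, and
these would cross.

Each $s\in F$ determines its line $\ell(s)$ and the component $I(s)$ of
$J(\ell(s))$ containing $I_0(s)$. By inner regularity there are compact sets
$C_I\subset L_I$ with
\begin{equation}\label{inner}
\mu\{s\in F:\ell(s)\notin C_{I(s)}\}<\alpha/2 .
\end{equation}
The sets $U_I:=\bigcup_{\ell\in C_I}\ell|_I$ are compact and pairwise disjoint.
Choose $\omega\in(0,\eta)$ so that their mutual distances exceed $2\omega$.

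Next we form the needles. Fix $I=[p,q]$. The segments $\ell|_I$ with
$\ell\in C_I$ are totally ordered by height. For each integer $j$, consider the
compact set of $\ell\in C_I$ with $\ell(p)+\ell(q)\in[j\omega,(j+1)\omega]$. If
it is non-empty, take the closed region over $I$ between its lowest and highest
members. This region is either a needle of width at most $\omega$ or a single
segment.

Regions belonging to different intervals $I$ are disjoint, as each lies within
distance $\omega$ of its $U_I$. Two regions belonging to the same $I$ can meet
only in a segment that is the top of one and the bottom of the other. Discard
repeated regions, and discard single segments contained in another region. Each
remaining single segment is disjoint from all other regions, and we thicken it
to a parallelogram so thin that this remains true. The result is a packing in
$Q'$, by needles of width at most $\eta$, in which every $\ell|_I$ with
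$\ell\in C_I$ lies in some needle.

Suppose $s\in F$ and $\ell(s)\in C_{I(s)}$. Let $T$ be a needle containing
$\ell(s)|_{I(s)}$, and move the origin to its centroid. Then $-T\subset2T$, as
for every planar convex body with centroid at the origin. A point of $s$ outside
$T$ has the form $(1+\sigma)z-\sigma z'$, where $z,z'$ are the ends of
$\ell(s)|_{I(s)}$ and $0\le\sigma\le d/(\delta-2d)\le\alpha/8$. It therefore lies
in $(1+3\sigma)T$, which is contained in the interior of $T^\alpha$. So $s$ is
captured.

It remains to capture the degenerate segments. The points of $Q$ lying in the
interior of no $T^\alpha$ form a compact set disjoint from the needles. Add to
the packing all squares of a sufficiently fine grid that meet this set. By
(\ref{inner}) and the choice of $\delta$, the segments still not captured have
measure less than $\alpha$. \qed

\begin{prop}\label{needle}
Given $Q$ and $\alpha,\eta\in(0,1)$, there is a finite list of packings in $Q'$,
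by needles of width at most $\eta$, with the following property. For every
plane graph $G$ with vertices in $Q$, some packing in the list
$\alpha$-captures all but at most $\alpha\#G$ edges of $G$.
\end{prop}

{\em Proof.} The set $O$ of crossing pairs of segments is open. So the
hypothesis of Lemma \ref{measure} is equivalent to $(\mu\otimes\mu)(O)=0$, and
the probability measures satisfying it form a weakly compact set. The segments
captured by a given packing form an open set. Hence the measures giving them
mass greater than $1-\alpha$ form a weakly open set. By Lemma \ref{measure}
these open sets cover the compact set. Take a finite subcover, and apply it to
the uniform measure on the edges of $G$. \qed

The edges that are not captured will be accounted for by the next lemma. For
$0<x\le1/2$ put $\theta(x):=x\log(6e/x)+2x\log(eB/(2x))$, so that
$\theta(x)\to0$ as $x\to0$.

\begin{lemm}\label{count}
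Let $\#S\le N$, and let $F$ be a set of at most $6N$ segments. Then at most
$e^{\theta(x)N}$ plane graphs $G$ on $S$ satisfy $\#(G\triangle F)\le xN$.
\end{lemm}

{\em Proof.} There are at most $(6e/x)^{xN}$ choices for $F\setminus G$. The
plane graph $G\setminus F$ has at most $2xN$ endpoints, and these can be chosen
in at most $(e/(2x))^{2xN}$ ways. Given its endpoints, Theorem \ref{acns} leaves
at most $B^{2xN}$ choices for it. \qed

{\em Proof of Theorem \ref{main}.} (i) By Lemma \ref{lower} we need only an
upper bound. Let $Q$ contain $\{f>0\}$. Take a small $\eps>0$, and let $\phi$
and $\eta<1$ be as in (\ref{reg}). Choose $\alpha\in(0,\eps)$ with
$\alpha\operatorname{diam}Q'\le\eta/2$. Take the list given by Proposition
\ref{needle} for $\alpha$ and $\eta/2$.

Let $T$ be a needle of a packing in the list, and let $\psi$ be the homothety
about its centroid that maps $T^\alpha$ onto $T$. Let $\bar g_T$ be the profile
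on $T^\alpha$ whose value on each cross-section is the essential supremum of $f$
there, with respect to length. Then $f\le\bar g_T$ almost everywhere on
$T^\alpha$.

If $x,x'$ lie on the same cross-section of $T^\alpha$, then
$$
\|x-\psi(x')\|\le\|x-\psi(x)\|+\|\psi(x)-\psi(x')\|\le\eta .
$$
So (\ref{reg}) gives $\bar g_T(x')\le(1+\eps)f(\phi(\psi(x')))$. In other words,
$$
g_T:=(1+\eps)^{-1}\,\bar g_T\circ(\phi\circ\psi)^{-1}
$$
is a profile on $\phi(T)$ with $g_T\le f$. The needles $\phi(T)$ form a packing,
and $\phi\circ\psi$ multiplies areas by at least $(1-\eps)^2/(1+\eps)^2$. By
affine invariance and (\ref{var}),
\begin{equation}\label{sum}
\sum_T\Gamma(\bar g_T)\le\frac{(1+\eps)^3}{(1-\eps)^2}\sum_T\Gamma(g_T)
\le\frac{(1+\eps)^3}{(1-\eps)^2}\,\gamma(f).
\end{equation}

Put $S:=\Pi(tf)$ and $S_T:=S\cap T^\alpha$. For these subsets, the quantity $w$
in (A2) is at most $\sum_T\#(S_T\setminus\operatorname{int}T)$. This is a finite
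sum of Poisson variables, with total mean at most $3\alpha|Q'|\,t\sup f$. So
w.h.p.\ we have $\#S\le2t$, $h(S)\le\eps t$, and $w\le C_1\eps t$ for every
packing in the list. Here $C_1$, and $C_2$ below, do not depend on $\eps$.

On this event, take any $G\in\G(S)$. For some packing in the list we have
$u\le6\eps t$. By (A2) there are $G_T\in\G(S_T)$ whose union $F$ satisfies
$\#(G\triangle F)\le2C_2\eps t$. For small $\eps$ we also have
$\#F\le3(\#S+w)\le12t$. Lemma \ref{count}, with $N=2t$, now gives
$$
Z(S)\le e^{2\theta(C_2\eps)t}\sum_{\rm packings}\ \prod_TZ(S_T).
$$
The list does not depend on $t$, and each $S_T$ is contained in a copy of
$\Pi(t\bar g_T)$. By Lemma \ref{profile} and (\ref{sum}), w.h.p.
$$
t^{-1}H(S)\le2\theta(C_2\eps)+\frac{(1+\eps)^3}{(1-\eps)^2}\,\gamma(f)+\eps .
$$
Letting $\eps\to0$ proves (i).

(ii) Suppose all degrees are at most $m$. Let $f,f'$ be densities with
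$\|f-f'\|_1<\eps$, where $\eps$ is small. Their samples $\X_n,\X'_n$ can be
coupled so that w.h.p.\ they share a set $S_1$ of at least $(1-\eps)n$ points.
W.h.p.\ each sample also has at most $\eps n$ extreme points.

Apply (A2) to either sample with the single subset $S_1$. Then $w=0$ and
$u\le m\eps n$. By (A1) and Lemma \ref{count}, both $H(\X_n)$ and $H(\X'_n)$ lie
between $H(S_1)$ and $H(S_1)+\theta(b(m+1)\eps)n$. Thus w.h.p.
$$
|H(\X_n)-H(\X'_n)|\le\theta(b(m+1)\eps)\,n .
$$
Regular densities are dense among all densities in $L^1$. If $f_j\to f$ with
$f_j$ regular, this estimate and (i) show that $\gamma(f_j)$ is a Cauchy
sequence, and that $n^{-1}H(\X_n)$ converges in probability to its limit.

(iii) The first assertion follows from Lemma \ref{lower}. For the second, we may
take $f={\bf 1}_K$ with $|K|=1$. Let $Q$ be a square containing $K$. Choose
finitely many disjoint squares in $Q\setminus K$, of total area at least
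$|Q|-1-\eps$. Apply (A1) to the restrictions of $\Pi(t{\bf 1}_Q)$ to $K$ and to
these squares. Dividing by $t$ and passing to the limit in probability gives
$$
\gamma_0|Q|\ge\gamma(f)+\gamma_0(|Q|-1-\eps).
$$
Hence $\gamma(f)\le\gamma_0$. The reverse inequality follows from (i) and the
first assertion. \qed

The rest of the section concerns polygons. From now on, the points of each set
have distinct abscissae, and $\Pi_t$ is a Poisson process of constant intensity
$t$ on $\R^2$. A polygon $P$ is regarded as a closed curve. A point $z$ {\em
sees} an edge $e$ of $P$ if $z$ is not on the line through $e$ and the triangle
spanned by $z$ and $e$ meets $P$ only in $e$. The first part of the next lemma
is known; it underlies the insertion procedure of Auer and Held \cite{AH}.

\begin{lemm}\label{see}
(i) A point $z$ outside the convex hull of a simple polygon $P$, and not
collinear with two of its vertices, sees some edge of $P$.

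(ii) If $D$ is convex, then $\pol(S)\ge\pol(S\cap D)$.

(iii) Let $\ell$ be a line disjoint from $P$, and let $z,z'$ be distinct points
of $\ell$ that see an edge $e$ from the same side of the line through $e$. Then
$zz'$ and $e$ are opposite sides of a convex quadrilateral that meets $P$ only
in $e$.
\end{lemm}

{\em Proof.} (i) Say that an edge $e$ precedes an edge $e'$ if some ray from $z$
meets the relative interior of $e$ and later that of $e'$. A projective map that
keeps $P$ bounded turns these rays into parallel lines. For finitely many
disjoint planar convex sets, precedence in a fixed direction has no cycles
(Guibas and Yao \cite{GY}). So some edge has no predecessor, and $z$ sees it.

(ii) Let $z$ be an extreme point of $S$, with $\#S\ge4$. In each polygon on
$S\setminus\{z\}$, replace an edge seen from $z$ by the two segments joining its
ends to $z$. This map is injective, so $\pol(S)\ge\pol(S\setminus\{z\})$. That
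inequality is trivial if $\#S\le3$. As long as $S\not\subset D$, some extreme
point of $S$ lies outside $D$ and can be removed.

(iii) Each of the segments $zz'$ and $e$ lies strictly on one side of the line
through the other. So they are opposite sides of a convex quadrilateral. This
quadrilateral is the union of three triangles: those spanned by $e$ with $z$ and
with $z'$, and the triangle $\Delta$ spanned by $z$, $z'$ and the intersection
of the diagonals. The boundary of $\Delta$ misses $P$. Since $P$ is connected
and $e$ is outside $\Delta$, all of $\Delta$ misses $P$. \qed

Let $\pth(S)$ be the number of plane spanning paths of $S$ from its leftmost
point to its rightmost point, with $\pth(S):=1$ if $\#S\le1$. Joining the points
from left to right shows that $\pth(S)\ge1$. If vertical lines cut $S$ into
$S_1,\ldots,S_r$, then concatenation gives
\begin{equation}\label{concat}
\pth(S)\ge\prod_i\pth(S_i).
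\end{equation}
The proof of Lemma \ref{profile}, applied to vertical strips, shows that
\begin{equation}\label{beta}
t^{-1}\log\pth(\Pi_t\cap[0,1]^2)\to
\beta:=\sup_{s>0}s^{-1}E\log\pth(\Pi_s\cap[0,1]^2)
\end{equation}
in $L^1$. Here $\beta\le\log B$. Also $\beta>0$, because four points carry two
such paths when the middle two lie on opposite sides of the line joining the
outer two.

\begin{lemm}\label{robust}
Let $D$ be a convex body and $\delta>0$. There is $\kappa>0$ such that w.h.p.\
every set $S$ with $\#(S\triangle(\Pi_t\cap D))\le\kappa t$ satisfies
$\log\pth(S)\ge(\beta|D|-\delta)t$. Moreover,
$\log\pol(\Pi_t\cap D)\ge(\beta|D|-\delta)t$ w.h.p.
\end{lemm}

{\em Proof.} Choose $s$ and $M$ so that
$\beta':=s^{-1}E\min(\log\pth(\Pi_s\cap[0,1]^2),M)$ satisfies
$(\beta-\beta')|D|<\delta/3$. Choose $\kappa$ with
$(\beta+3M)\kappa<\delta/3$. Take finitely many axis-parallel rectangles in $D$
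that have disjoint horizontal projections and leave area less than $\kappa$ of
$D$ uncovered. Cut them into vertical strips of area $s/t$, leaving a remainder
of area $O(1/t)$.

W.h.p.\ at most $2\kappa t$ points of $\Pi_t\cap D$ lie outside the strips. Then,
for all but at most $3\kappa t$ strips, the points of $S$ in the vertical slab
through the strip are exactly the points of $\Pi_t$ in the strip. By
(\ref{concat}) and the classical LLN, w.h.p.\ all the sets $S$ in question
satisfy
$$
t^{-1}\log\pth(S)\ge\beta'(|D|-\kappa)-3M\kappa-\delta/3\ge\beta|D|-\delta .
$$

For the last assertion, obtain $S$ from $\Pi_t\cap D$ by deleting the vertices
of its lower convex hull, including the leftmost and rightmost points. W.h.p.\
at most $\kappa t$ points are deleted. Each path counted by $\pth(S)$ becomes a
simple polygon on $\Pi_t\cap D$ when its ends are joined to the ends of the
lower hull. \qed

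For the upper bound we splice at close pairs of points. Given points $x,y$ and a
set $S$ missing the line $xy$, let $S^+$ and $S^-$ be the parts of $S$ on the
two sides of this line. Call $(x,y)$ {\em good for $S$} if both of the following
hold:
\begin{itemize}
\item for each sign, $S^\pm\cup\{x,y\}$ has at least $\pol(S^\pm)/2$ plane
spanning paths from $x$ to $y$;
\item no point of $S$ has abscissa between those of $x$ and $y$.
\end{itemize}

\begin{lemm}\label{pair}
Let $D$ be a convex body containing the disc $U$ with centre $z_0$ and radius
$2\rho$, where $0<\rho<1$. Let $v_0$ be a unit vector. Let $A_t$ be events
determined by $\Pi_t\setminus U$, with $\limsup_{t\to\infty}P[A_t]>0$. Let
$A'_t$ be the event that there are $x,y\in\Pi_t\cap U$ such that $y-x$ makes an
angle less than $\rho$ with $v_0$, and $(x,y)$ is good for
$(\Pi_t\cap D)\setminus\{x,y\}$. Then $\limsup_{t\to\infty}P[A_t\cap A'_t]>0$.
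\end{lemm}

{\em Proof.} Put $c:=\rho/(100|D|)$. Call $(x,y)$ a candidate if
$\|x-z_0\|\le\rho$ and $y=x+rv$, where $0<r\le c/t$ and $v$ is a unit vector at
angle less than $\rho$ from $v_0$. For large $t$, both points of a candidate lie
in $U$. The candidates have Lebesgue measure $V/t^2$, where $V:=\pi\rho^3c^2$.
We claim that at least half of them, by measure, are good for any given $S$ with
$\#S\le2|D|t$.

Fix $r$ and $v$, and a line $\ell$ with direction $v$ that misses $S$. Let $P$ be
a polygon on the part $S^+$ of $S$ on one side of $\ell$. By Lemma
\ref{see}(iii), the points of $\ell$ that see a given edge from a given side
form an interval. By Lemma \ref{see}(i), these $2\#S^+$ intervals cover all but
finitely many points of $\ell$. So $x$ and $y=x+rv$ lie in a common interval,
except for $x$ in a subset of $\ell$ of length at most $2r\#S^+$.

When they do, replace the edge that they see by the two adjacent sides of the
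quadrilateral of Lemma \ref{see}(iii). This gives a plane spanning path of
$S^+\cup\{x,y\}$ from $x$ to $y$, from which $P$ can be recovered. By Markov's
inequality, the set of $x\in\ell$ for which this fails for more than half of the
polygons has length at most $4r\#S^+$. If $\#S^+\le2$, only one path is needed,
and it is obtained by ordering the points by angle around $x$. The same applies
to $S^-$.

Integrating over $\ell$, we see that the first condition for goodness excludes
an area at most $8\rho r\#S$ of points $x$. The second excludes an area at most
$2\rho r\#S$. The total is at most $\rho^2/5$, which proves the claim.

Let $N$ count the candidates $(x,y)$ with $x,y\in\Pi_t$ that are good for
$(\Pi_t\cap D)\setminus\{x,y\}$. Adding points in $U$ does not affect $A_t$. So
the multivariate Mecke formula \cite[Theorem 4.4]{LP} and the claim give
$$
E[N{\bf 1}_{A_t}]\ge(V/2)\,P[A_t,\ \#(\Pi_t\cap D)\le2|D|t]=(V/2)P[A_t]-o(1).
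$$
The same formula shows that $EN^2$ is bounded: pairs of candidates using four,
three and two distinct points contribute $O(1)$, $O(1/t)$ and $O(1)$
respectively. The result follows from the Cauchy--Schwarz inequality, in the
form $P[A_t,\,N>0]\ge(E[N{\bf 1}_{A_t}])^2/EN^2$. \qed

{\em Proof of Theorem \ref{poly}.} Call a convex body $D$ {\em excessive} if, for
some $\delta>0$,
\begin{equation}\label{exc}
\limsup_{t\to\infty}P\big[\log\pol(\Pi_t\cap D)\ge(\beta|D|+\delta)t\big]>0 .
\end{equation}
This property is affine invariant. We show that no convex body has it.

First suppose that $D_1$ is excessive, with constant $\delta$, and is the
intersection of a larger convex body $D$ with a half-plane. We claim that $D$ is
excessive. Let $D_2\subset D\setminus D_1$ be the convex body cut from $D$ by a
line parallel to the boundary of the half-plane, so close to it that
$\beta|D\setminus(D_1\cup D_2)|<\delta/4$. Take $z_0$ in the interior of $D$
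between the two lines, and take $v_0$ parallel to them. Take $\rho$ so small
that $U\subset D$, and that every line meeting $U$ at angle less than $\rho$
from $v_0$ strictly separates $D_1$ from $D_2$.

Apply Lemma \ref{pair}, with $A_t$ the event in (\ref{exc}) for $D_1$. On $A'_t$,
a path from $x$ to $y$ on one side of the line $xy$ and a path on the other side
together form a simple polygon. By Lemma \ref{see}(ii),
$$
\pol(\Pi_t\cap D)\ge\tfrac14\,\pol(\Pi_t\cap D_1)\,\pol(\Pi_t\cap D_2).
$$
By Lemma \ref{robust}, the last factor is at least
$\exp((\beta|D_2|-\delta/4)t)$ w.h.p. So $D$ satisfies (\ref{exc}) with
$\delta/3$, as claimed.

Now suppose that some convex body is excessive. By Lemma \ref{see}(ii), so is any
convex polygon that contains it and has nearly the same area. Such a polygon is
the intersection of a square with finitely many half-planes. Removing these
half-planes one at a time, we find that the square is excessive. Hence
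$R:=[0,1]\times[0,1/2]$ satisfies (\ref{exc}) for some $\delta>0$. We shall
contradict (\ref{beta}).

Let $A_t$ be the event that $\log\pol(\Pi_t\cap R)\ge(\beta/2+\delta)t$, and that
each of the strips $[0,\sigma/t]\times[0,1]$ and $[1-\sigma/t,1]\times[0,1]$
contains points of $\Pi_t$, all of them above height $3/4$. By independence,
$$
P[A_t]\ge\big(P[\log\pol(\Pi_t\cap R)\ge(\beta/2+\delta)t]-2\sigma\big)
(1-e^{-\sigma/4})^2 .
$$
Fix $\sigma>0$ so small that $\limsup P[A_t]>0$. Apply Lemma \ref{pair} with
$D=[0,1]^2$, $v_0=(1,0)$ and $z_0=(1/2,1/2+\zeta)$, where $0<\zeta<1/8$. Take
$\rho<\zeta/2$ so small that every possible line $xy$ has height in
$(1/2,1/2+2\zeta)$ over $[0,1]$.

On $A_t\cap A'_t$, let $S_1$ consist of $x$ and the points of $\Pi_t\cap D$ above
the line $xy$ and to the left of $x$. Let $S_2$ consist of $y$ and the points of
$\Pi_t\cap D$ above the line and to the right of $y$. These two sets contain all
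points of $\Pi_t\cap D$ above the line, including the leftmost and rightmost
points. Follow a left-to-right path through $S_1$, then a path from $x$ to $y$
through the points below the line, and then a left-to-right path through $S_2$.
The three parts do not cross. By Lemma \ref{see}(ii),
$$
\pth(\Pi_t\cap D)\ge\tfrac12\,\pth(S_1)\,\pol(\Pi_t\cap R)\,\pth(S_2).
$$

The sets $S_1$ and $S_2$ agree with the restrictions of $\Pi_t$ to the two upper
quarters of $D$, outside a fixed region of area at most $4\zeta$. If $\zeta$ was
chosen small enough, Lemma \ref{robust} gives
$\log\pth(S_i)\ge(\beta-\delta)t/4$ for $i=1,2$, outside an event of vanishing
probability. Therefore
$$
\limsup_{t\to\infty}
P\big[\log\pth(\Pi_t\cap D)\ge(\beta+\delta/2)t-\log2\big]>0,
$$
which contradicts (\ref{beta}).

Thus no convex body is excessive. With Lemma \ref{robust}, this shows that
$t^{-1}\log\pol(\Pi_t\cap K)\to\beta|K|$ in probability for every convex body $K$.

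To pass to $\X_n$, assume that $|K|=1$ and that the origin is interior to $K$.
Let $r_n$ be the least $r$ for which $rK$ contains $n+1$ points of $\Pi_n$. Then
$r_n\to1$ in probability. The $n$ points in the interior of $r_nK$, scaled by
$1/r_n$, have the distribution of $\X_n$. By Lemma \ref{see}(ii), for each
$\eps\in(0,1)$ their number of polygons lies w.h.p.\ between
$\pol(\Pi_n\cap(1-\eps)K)$ and $\pol(\Pi_n\cap(1+\eps)K)$. The theorem follows.
\qed

\begin{thebibliography}{99}

\bibitem{AAH} O. Aichholzer, V. Alvarez, T. Hackl, A. Pilz, B. Speckmann and
B. Vogtenhuber (2016). An improved lower bound on the minimum number of
triangulations. {\em Proc.\ 32nd Symposium on Computational Geometry}, LIPIcs
{\bf 51}, 7:1--7:16.

\bibitem{ACNS} M. Ajtai, V. Chv\'atal, M. M. Newborn and E. Szemer\'edi (1982).
Crossing-free subgraphs. {\em Ann.\ Discrete Math.} {\bf 12}, 9--12.

\bibitem{AH} T. Auer and M. Held (1996). Heuristics for the generation of random
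polygons. {\em Proc.\ 8th Canadian Conference on Computational Geometry}.

\bibitem{BMN} B. Bukh, J. Matou\v sek and G. Nivasch (2011). Lower bounds for
weak epsilon-nets and stair-convexity. {\em Israel J.\ Math.} {\bf 182},
199--228.

\bibitem{CD} {\em Constrained Delaunay charging schemes for plane graphs.}
Preprint, arXiv:2612.43708.

\bibitem{ES} P. Erd\H os and G. Szekeres (1935). A combinatorial problem in
geometry. {\em Compositio Math.} {\bf 2}, 463--470.

\bibitem{GY} L. J. Guibas and F. F. Yao (1980). On translating a set of
rectangles. {\em Proc.\ 12th ACM Symposium on Theory of Computing}, 154--160.

\bibitem{KZ} V. Kaibel and G. M. Ziegler (2003). Counting lattice
triangulations. In {\em Surveys in Combinatorics 2003}, Cambridge University
Press. arXiv:math/0211268.

\bibitem{LP} G. Last and M. Penrose (2018). {\em Lectures on the Poisson
Process.} Cambridge University Press.

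\bibitem{NM} M. Newborn and W. O. J. Moser (1980). Optimal crossing-free
Hamiltonian circuit drawings of $K_n$. {\em J.\ Combin.\ Theory Ser.\ B}
{\bf 29}, 13--26.

\bibitem{PY} M. D. Penrose and J. E. Yukich (2003). Weak laws of large numbers in
geometric probability. {\em Ann.\ Appl.\ Probab.} {\bf 13}, 277--303.

\bibitem{SS} M. Sharir and A. Sheffer (2011). Counting triangulations of planar
point sets. {\em Electron.\ J.\ Combin.} {\bf 18}, P70.

\bibitem{SSW} M. Sharir, A. Sheffer and E. Welzl (2013). Counting plane graphs:
perfect matchings, spanning cycles, and Kasteleyn's technique. {\em J.\ Combin.\
Theory Ser.\ A} {\bf 120}, 777--794.

\bibitem{St} J. M. Steele (1997). {\em Probability Theory and Combinatorial
Optimization.} SIAM.

\bibitem{Va} P. Valtr (1996). The probability that $n$ random points in a
triangle are in convex position. {\em Combinatorica} {\bf 16}, 567--573.

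\end{thebibliography}

\end{document}
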